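\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\kd}{\kappa_{\mathrm d}}
\newcommand{\Mob}{\mathrm{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{Locking from Generic Initial Data\\ in the Winfree Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
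\maketitle

\hrule
\paragraph{Abstract.}
The Winfree model describes oscillators that respond to the sum of their pulses. It was introduced to explain how a disordered population comes to beat in unison, yet the available locking theorems start from phases that are already close together. Whether locking emerges from generic initial data has remained open. We show that it does when the frequency distribution is narrow. This holds for every coupling strength below the threshold of oscillator death, for the standard pulse shapes, and for an open set of phase response curves around the sinusoidal one. None of these conditions depends on the number $N$ of oscillators. Identical oscillators synchronize from almost every initial condition. Nonidentical oscillators with uniformly random initial phases converge to a locked periodic orbit with a probability that tends to one, exponentially as $N\to\infty$ and uniformly in $N$ as the frequency spread shrinks. In the mean-field limit, we obtain locking and partial locking for an open and dense set of phase distributions that contains the uniform one. The proofs rest on the order of characteristics. A volume built from the arcs between neighboring characteristics expands until a nucleus forms, and two characteristics then confine this nucleus for all time.
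\vspace{3mm}
\hrule

\section{Introduction}\label{sec:intro}

Pacemaker cells, flashing fireflies and circadian neurons adjust their timing in response to signals emitted by the rest of the population. In 1967, Winfree~\cite{Winfree} proposed to describe each such oscillator by a phase $\theta_i\in\S:=\R/2\pi\Z$ that evolves according to
\begin{equation}\label{eq:winfree}
\dot\theta_i=\omega_i+\kappa\,S(\theta_i)\,\frac1N\sum_{j=1}^N I(\theta_j),\qquad i=1,\dots,N.
\end{equation}
Here $\omega_i$ is the natural frequency, $\kappa>0$ is the coupling strength, $I$ is the emitted pulse and $S$ is the phase response curve. He observed that a population with similar frequencies synchronizes spontaneously, and he explained this by a locked nucleus that forms and then recruits further oscillators. For $I=1+\cos$ and $S=-\sin$, Ariaratnam and Strogatz~\cite{AS} charted the phase diagram. It contains regions of incoherence, partial locking, locking and oscillator death. For narrow frequency distributions centered at~$1$, the locking region fills the interval $0<\kappa<4/(3\sqrt3)$.

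The rigorous theory covers this picture only in part. First, oscillator death is well understood at strong coupling~\cite{HPR}, and Ryoo~\cite{Ryoo} recently established convergence to an equilibrium in that regime for almost all initial data. Second, locking and partial locking have been proved for initial phases that are sufficiently concentrated~\cite{HKPR,OKT}. In particular, Oukil, Kessi and Thieullen~\cite{OKT} constructed a locked invariant region near the diagonal for narrow frequency distributions. Third, a sinusoidal response permits dimension reduction~\cite{WS,MMS}. This has led to a planar description for Lorentzian frequencies~\cite{PM} and to restrictions on the attractors of identical oscillators~\cite{EM}. These results do not show that a disordered finite population reaches a locked state. The question of whether locking or partial locking emerges from generic initial data is posed as an open problem in~\cite{Ryoo}. The difficulty is that the oscillators keep rotating, and no analogue of the monotone order parameter of the Kuramoto model is known.

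Here, we answer this question affirmatively for narrow frequency distributions, throughout the range of couplings below the death threshold. First, identical oscillators synchronize from almost every initial condition, for every $N$ and every $\kappa>0$ (Theorem~\ref{thm:identical}). Second, if $\gamma=\max_i|\omega_i-1|$ lies below a bound that does not depend on $N$, then the initial phases that fail to converge to the locked periodic orbit have normalized measure at most
\[
\min\{Ce^{-cN},\,C_N\gamma^{\alpha}\}
\]
(Theorem~\ref{thm:finite}). Third, for each phase distribution in an open and dense set, the mean-field limit locks or partially locks once the frequencies are concentrated enough. Unbounded frequency distributions are allowed (Theorem~\ref{thm:meanfield}). Finally, at weak coupling, with constants depending on $N$, nonidentical oscillators lock from almost every initial condition (Theorem~\ref{thm:weak}). We do not prove this last, almost-everywhere statement at intermediate coupling, and our bound on $\gamma$ is not explicit.

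The starting point is the approach of Bick, B\"ohle and Kuehn~\cite{BBK} to the local stability of synchrony under phase-difference coupling. They treat finite networks and densities within one system of characteristics, confine most of the mass between two characteristics, and show that only one characteristic can avoid the resulting cluster. We adapt these ideas to a rotating, heterogeneous nucleus. To reach the nucleus from far away, we follow the arcs between all neighboring characteristics at once and use them to define a volume that the flow expands. The product of sines in this volume appears in the constants of motion of Watanabe and Strogatz~\cite{WS}. Volume arguments for almost global convergence are due to Mirollo and Strogatz~\cite{MS} and Rantzer~\cite{Rantzer}, and were used for the Kuramoto and Winfree models in~\cite{HaRyoo,Ryoo}. The new global step is Theorem~\ref{thm:volume}, which needs neither a Lyapunov function nor an exactly sinusoidal response.

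Section~\ref{sec:solution} collects the facts about characteristics that we need. The main results are proved in Section~\ref{sec:locking} and applied to examples in Section~\ref{sec:examples}. Section~\ref{sec:discussion} lists what remains open.

\section*{Notation}

We write $d$ for the distance on $\S$, $\diam x=\max_{i,j}d(x_i,x_j)$ for $x\in\S^n$, $W_1$ for the Wasserstein-$1$ distance, $\#$ for the push-forward, and $\norm{\cdot}$ for the supremum norm. Phases are lifted to $\R$ when they are compared or subtracted. Throughout,
\[
I(\theta)=f(\cos\theta),\qquad f\in C^2([-1,1])\text{ nonnegative and convex, with } f'>0\text{ on }(-1,1).
\]
We put $S_0=-\sin$ and assume that $S\in C^3(\S)$ and $\norm{S-S_0}_{C^1}\le1$. Note that
\begin{equation}\label{eq:attractive}
I'(\theta)S_0(\theta)=f'(\cos\theta)\sin^2\theta>0\qquad\text{for }\theta\notin\{0,\pi\}.
\end{equation}
Time is scaled so that the central frequency is $1$. The \emph{death threshold} is
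\[
\kd=\Big(\max_\theta I(\theta)\sin\theta\Big)^{-1}.
\]
A family of oscillators is \emph{locked} if all its lifted phases tend to $+\infty$ and their differences are bounded for $t\ge0$. Constants $c,C,C_1,\dots$, and those implied by $O(\cdot)$, depend only on $I$ and $\kappa$ unless stated otherwise. The constant $C_N$ may also depend on $N$.

\section{Solution Theory}\label{sec:solution}

\subsection{The Characteristic System}

Let $\mu$ be a probability measure on $\S\times\R$. Its points $\ell=(\theta,\omega)$ label the oscillators by initial phase and frequency. The characteristic system is
\begin{equation}\label{eq:char}
\partial_tX(t,\ell)=\omega+\kappa R(t)S(X(t,\ell)),\qquad X(0,\ell)=\theta,\qquad R(t)=\int I(X(t,\ell))\,\d\mu(\ell).
\end{equation}
The right-hand side is Lipschitz in $X$ for the supremum norm over labels, with a constant independent of $\omega$. Picard iteration therefore gives a unique global solution. We call $\bar\mu_t=X(t,\cdot)\#\mu$ its \emph{phase law}. Empirical measures $\mu$ give~\eqref{eq:winfree}, and densities give the mean-field limit.

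A \emph{characteristic of frequency $\omega$} is any solution of $\dot X=\omega+\kappa R(t)S(X)$, whether or not it carries mass. The scalar comparison principle gives the following.

\begin{lemma}\label{lem:order}
If two characteristics have frequencies $\omega_1\le\omega_2$ and satisfy $X_1(t_0)\le X_2(t_0)$, then $X_1(t)\le X_2(t)$ for all $t\ge t_0$.
\end{lemma}

\subsection{Continuous Dependence}

The \emph{reference solution} starting from a probability measure $\nu$ on $\S$ is the solution of~\eqref{eq:char} with $S=S_0$ and $\mu=\nu\otimes\delta_1$. We denote its phase law by $\nu_t$. The frequency spread of a general $\mu$ is measured by
\[
s(\mu)=\int\min\{|\omega-1|,1\}\,\d\mu .
\]
The next lemma is an estimate of Dobrushin type; compare~\cite[Section~2.2]{BBK}.

\begin{lemma}\label{lem:dobrushin}
For all $t\ge0$,
\[
W_1(\bar\mu_t,\nu_t)\le Ce^{Ct}\big(W_1(\bar\mu_0,\nu)+s(\mu)+\norm{S-S_0}\big).
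\]
\end{lemma}

\begin{proof}
Couple the two initial phases optimally. Let $X,\tilde X$ be the corresponding characteristics, and let $\Delta(t)$ be the mean of $d(X,\tilde X)$. The two mean fields differ by at most $\norm{I'}\Delta$. If $|\omega-1|\le1$, then $d(X,\tilde X)$ grows at a rate of at most
\[
|\omega-1|+C\big(\norm{S-S_0}+d(X,\tilde X)+\Delta\big).
\]
The other labels have mass at most $s(\mu)$, and $d\le\pi$. Hence
\[
\Delta(t)\le\Delta(0)+(\pi+t)s(\mu)+Ct\norm{S-S_0}+C\int_0^t\Delta ,
\]
and Gronwall's lemma applies.
\end{proof}

\subsection{Sinusoidal Response}\label{sec:mobius}

Along a reference solution, $z=e^{iX}$ satisfies the Riccati equation
\begin{equation}\label{eq:riccati}
\dot z=iz+\tfrac12q\,(1-z^2),\qquad q=\kappa R(t).
\end{equation}
Its flow maps, and those of the vector field $S_0$, belong to the group $\Mob$ of M\"obius automorphisms of the unit disc~\cite{MMS}. This group acts simply transitively on positively ordered triples of points of $\S$. It maps the uniform measure to the Poisson measures $P_z$, $|z|<1$, and $g\#P_z=P_{g(z)}$.

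\section{Synchrony and Locking from Generic Initial Data}\label{sec:locking}

\subsection{Almost Global Synchrony of Identical Oscillators}

For $w\in C^3(\S)$ and distinct $a,b\in\S$, define the symmetric expression
\[
e_w(a,b)=\frac{w'(a)+w'(b)}2-\frac12\cot\Big(\frac{b-a}2\Big)\big(w(b)-w(a)\big).
\]
The point of the following bound is that it does not depend on the number of points.

\begin{lemma}\label{lem:defect}
If $x_1,\dots,x_n$ are distinct points in cyclic order, $n\ge2$ and $x_{n+1}=x_1$, then
\[
\sum_{k=1}^ne_w(x_k,x_{k+1})\ge-\tfrac12\norm{w'''+w'}_{L^1(\S)}.
\]
\end{lemma}

\begin{proof}
Let $[a,b]$ be an arc of length $l\le\pi$, and on this arc set
\[
K(y)=\frac{\cos\big(y-\frac{a+b}2\big)-\cos\frac l2}{2\sin\frac l2}.
\]
Then $K(a)=K(b)=0$, $K'(a)=-K'(b)=\frac12$ and $K''+K=-\frac12\cot\frac l2$. Two integrations by parts give
\[
e_w(a,b)=\int_a^bK\,(w'''+w')\,\d y .
\]
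Moreover, $0\le K\le\frac12\tan\frac l4\le\frac12$. We apply this to the shorter arc between $x_k$ and $x_{k+1}$. At most one of the $n$ gaps exceeds $\pi$, so almost every point lies in at most two of the arcs used. The sum is thus at least $-\int_\S(w'''+w')_-$. Since $w'''+w'$ has mean zero, this is the claim.
\end{proof}

Let $\mathcal C\subset\S^n$ be the set of configurations of $n\ge2$ distinct points in a prescribed cyclic order. Consider
\begin{equation}\label{eq:general}
\dot x_i=v(x_i;x),\qquad i=1,\dots,n,
\end{equation}
where $v(y;x)$ is $C^1$ on $\S\times\mathcal C$, has three continuous derivatives in $y$, and satisfies $|\partial_yv|\le L$. Define
\[
D(x)=\sum_{i=1}^n\partial_{x_i}v(y;x)\Big|_{y=x_i},\qquad
E(x)=\tfrac12\norm{(\partial_y^3+\partial_y)v(\cdot\,;x)}_{L^1(\S)}.
\]
Thus $D$ measures how the oscillators act on themselves through the common field, and $E$ measures how far this field is from a sinusoid.

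\begin{theorem}\label{thm:volume}
Suppose that there are $\lambda>0$ and $\lambda_0\in\R$ such that every solution of~\eqref{eq:general} satisfies
\begin{equation}\label{eq:criterion}
\int_0^t\big(D-E\big)(x(\tau))\,\d\tau\ge\lambda t-\lambda_0\qquad\text{for all }t\ge0.
\end{equation}
Then there is $K=K(n,L,\lambda_0)$ such that, for all $t\ge0$ and $\zeta>0$,
\begin{equation}\label{eq:volume}
\Leb\{x(0)\in\mathcal C:\diam x(t)\ge\zeta\}\le K\big(e^{-t}+\zeta^{-1}(1+t)^{n-1}e^{-\lambda t}\big).
\end{equation}
In particular, $\diam x(t)=O(e^{-\lambda t/2})$ for almost every $x(0)$, with a constant depending on $x(0)$.
\end{theorem}

\begin{proof}
Label the points in cyclic order, let $u_k\in(0,2\pi)$ be the gap from $x_k$ to $x_{k+1}$, and put $\sigma_k=\sin(u_k/2)$. We have $|\dot u_k|\le L\,d(x_k,x_{k+1})\le\pi L\sigma_k$, and therefore
\[
\sigma_k(t)\ge e^{-2Lt}\sigma_k(0).
\]
In particular, the flow $\varphi_t$ is globally defined on $\mathcal C$. Introduce the density
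\[
\rho(x)=\prod_{k=1}^n\frac1{\sigma_k}\ge1 .
\]
The divergence of~\eqref{eq:general} is $D+\sum_k\partial_yv(x_k;x)$. By Liouville's formula and Lemma~\ref{lem:defect},
\[
\frac{\d}{\d t}\log\big(\rho(\varphi_tx)\det\partial_x\varphi_t\big)=D+\sum_{k=1}^ne_v(x_k,x_{k+1})\ge D-E,
\]
where the right-hand side is evaluated along the solution. Hence every Borel set $Q\subset\mathcal C$ satisfies
\begin{equation}\label{eq:expand}
e^{\lambda t-\lambda_0}\Leb(Q)\le\int_{\varphi_tQ}\rho\,\d x .
\end{equation}

The initial conditions with $\min_k\sigma_k<e^{-t}$ have measure at most a constant times $e^{-t}$. Let $Q$ consist of the remaining initial conditions with $\diam x(t)\ge\zeta$. On $\varphi_tQ$, all $\sigma_k$ are at least $e^{-(1+2L)t}$. In addition, some index $j$ has $d(x_j,x_{j+1})\ge\zeta/n$, and so $\sigma_j\ge\zeta/(\pi n)$. For each $j$, use $x_{j+1}$ and the other $n-1$ gaps as coordinates. This gives
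\[
\int_{\varphi_tQ}\rho\,\d x\le n\cdot\frac{\pi n}{\zeta}\cdot2\pi\left(\int_{\{\sin(u/2)\ge e^{-(1+2L)t}\}}\frac{\d u}{\sin(u/2)}\right)^{n-1}.
\]
The last integral is at most a constant times $1+t$. Together with~\eqref{eq:expand}, this proves~\eqref{eq:volume}.

Finally, take $\zeta=e^{-\lambda t/2}$ at integer times and apply the Borel--Cantelli lemma. Between consecutive integer times, the diameter grows by a factor of at most $e^L$.
\end{proof}

To verify~\eqref{eq:criterion} for the Winfree model, we check that oscillators cannot linger at the zeros of~\eqref{eq:attractive}.

\begin{lemma}\label{lem:average}
For every $\kappa>0$ there are $\eps_0,\lambda>0$ with the following property. If $\norm{S-S_0}\le\eps_0$, then every characteristic of frequency $1$ satisfies
\[
\kappa\int_0^tI'S_0(X(\tau))\,\d\tau\ge2\lambda(t-1).
\]
\end{lemma}

\begin{proof}
Choose $\beta\le\frac18$ and $\eps_0$ such that $\kappa\norm I(\beta+\eps_0)\le\frac12$. Within distance $\beta$ of $\{0,\pi\}$ we then have $\dot X\ge\frac12$. Every time interval of length one therefore contains a time at which $X$ is at distance at least $\beta$ from $\{0,\pi\}$. As the speed is bounded, the distance is at least $\beta/2$ during a fixed portion of that interval. The claim follows from~\eqref{eq:attractive}.
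\end{proof}

\begin{theorem}\label{thm:identical}
For every $\kappa>0$ there are $\eps_0,\lambda>0$ such that the following holds for all $N\ge2$ and all $S$ with $\norm{S-S_0}_{C^3}\le\eps_0$. If $\omega_1=\dots=\omega_N=1$, then the solutions of~\eqref{eq:winfree} satisfy~\eqref{eq:volume} on $\S^N$, with $n=N$ and $K=C_N$. Almost every solution synchronizes exponentially fast.
\end{theorem}

\begin{proof}
Here $v(y;x)=1+\kappa S(y)N^{-1}\sum_jI(x_j)$, so that
\[
D=\frac\kappa N\sum_iI'S(x_i)\ge\frac\kappa N\sum_iI'S_0(x_i)-C\eps_0 .
\]
Since $S_0'''+S_0'=0$, we also have $E\le C\eps_0$. After decreasing $\eps_0$, Lemma~\ref{lem:average} gives~\eqref{eq:criterion} with $\lambda_0=2\lambda$. Apply Theorem~\ref{thm:volume} to each cyclic order.
\end{proof}

\subsection{Persistence and Growth of a Nucleus}\label{sec:nucleus}

In Sections~\ref{sec:nucleus}--\ref{sec:finite} we assume $0<\kappa<\kd$. Then $F=1+\kappa IS_0$ is positive. Define
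\[
a=-\frac{\kappa I\cos}{F},\qquad b=\frac{\kappa I\sin}{F},\qquad\Lambda=\frac\kappa{2\pi}\int_\S\frac{I'S_0}{F}\,\d x>0 .
\]
Since $(\log F)'=a+\kappa I'S_0/F$, the mean of $a$ is $-\Lambda$. Consequently,
\[
h(x)=\exp\Big(-\int_0^x(a+\Lambda)\Big)
\]
is positive and $2\pi$-periodic. Positivity of $\Lambda$ is the local stability condition of~\cite{OKT}.

\begin{definition}
A solution has an \emph{$\eps$-nucleus} at time $t_0$ if $\norm{S-S_0}_{C^1}\le\eps$ and there is a Borel set $A$ of labels such that $\mu(A)\ge1-\eps$, $|\omega-1|\le\eps$ on $A$, and the phases of $A$ at time $t_0$ lie in an arc $J$ of length~$\eps$. A \emph{clock} is a characteristic $x$ with $x(t_0)\in J$ whose frequency satisfies $|\omega_*-1|\le\eps$.
\end{definition}

As long as $\dot x>0$, we can use the clock as the independent variable. For a characteristic $X$ of frequency $\omega$, the difference $y=X-x$ solves
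\begin{equation}\label{eq:G}
\frac{\d y}{\d x}=G(x,y,\omega,R):=\frac{\omega-\omega_*+\kappa R\,\big(S(x+y)-S(x)\big)}{\omega_*+\kappa RS(x)} .
\end{equation}
For $\omega=\omega_*=1$, $S=S_0$ and $R=I(x)$, the right-hand side becomes
\[
G_0(x,y)=a(x)\sin y+b(x)(1-\cos y).
\]

\begin{lemma}\label{lem:capture}
There are $r,C_1,C_2>0$ such that the following holds for all sufficiently small $\eps$. If a solution has an $\eps$-nucleus at time $t_0$, then for every clock and all $t\ge t_0$:
\begin{enumerate}
\item[(a)] $\dot x\ge\frac12\min F$ and $|R-I(x)|\le C_2\eps$, where $C_2=3C_1\norm{I'}+\norm I$.
\item[(b)] If $|\omega-1|\le r/2$ and some lift of $y$ satisfies $|y(t_1)|\le r$ at a time $t_1\ge t_0$, then
\begin{equation}\label{eq:capture}
|y(t)|\le C_1\big(e^{-\Lambda(x(t)-x(t_1))/2}|y(t_1)|+|\omega-\omega_*|\big)\qquad\text{for }t\ge t_1 .
\end{equation}
\item[(c)] If $|\omega-1|\le r/2$, then $|y(t)-y(t_0)|\le3\pi$. In particular, all these oscillators are locked.
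\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|\omega_*-1|$, $\norm{S-S_0}_{C^1}$ and $|R-I(x)|$ are at most $\zeta<1$. For small $\zeta$, the denominator in~\eqref{eq:G}, which is $\dot x$, is at least $\frac12\min F$. For $|y|\le\zeta$ we have
\[
G=(a+O(\zeta))\,y+O(|\omega-\omega_*|).
\]
Fix $\zeta$ so that the first error term is at most $\Lambda/2$. Then
\[
\frac{\d}{\d x}(h|y|)\le-\frac\Lambda2\,h|y|+C|\omega-\omega_*| .
\]
This yields~\eqref{eq:capture}, with some $C_1\ge1$, for as long as $|y|\le\zeta$. Put $r=\zeta/(4C_1)$. If $|y(t_1)|\le r$ and $|\omega-\omega_*|\le r$, then the right-hand side of~\eqref{eq:capture} is at most $\zeta/2$. So~\eqref{eq:capture} holds for as long as $|R-I(x)|\le\zeta$.

Now let $\eps\le r/2$ and $C_2\eps<\zeta$. Start two characteristics of frequencies $1-\eps$ and $1+\eps$ at the left and right endpoints of $J$. By Lemma~\ref{lem:order}, they enclose the phases of $A$ for all $t\ge t_0$. As long as $|R-I(x)|\le\zeta$, both are within $3C_1\eps$ of the clock. The remaining mass is at most $\eps$, so $|R-I(x)|\le C_2\eps<\zeta$. The last bound holds at $t_0$, and by continuity it holds forever. This proves (a) and (b).

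Once $y$ is within $r$ of a multiple of $2\pi$, it stays within $\zeta/2$ of that multiple. This gives~(c).
\end{proof}

We call a characteristic with $|\omega-1|\le\eps$ \emph{captured} if the hypothesis of (b) holds at some time, and \emph{exceptional} otherwise. By~\eqref{eq:capture}, a captured characteristic satisfies $|y|\le3C_1\eps$ after a bounded delay. From then on we call it \emph{settled}. The constant $r$ is now fixed, and $\eps$ will be taken small compared to it.

\begin{lemma}\label{lem:exceptional}
For small $\eps$ and each $\omega$ with $|\omega-1|\le\eps$, there is at most one exceptional characteristic of frequency $\omega$, modulo $2\pi$.
\end{lemma}

\begin{proof}
On $r\le y\le2\pi-r$, use the bounded coordinate $Y=\cot(y/2)$. It transforms $\d y/\d x=G_0$ into $\d Y/\d x=-aY-b$. By Lemma~\ref{lem:capture}(a), we have $G-G_0=O(\eps)$ and $\partial_y(G-G_0)=O(\eps)$. Thus~\eqref{eq:G} becomes
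\begin{equation}\label{eq:H}
\frac{\d Y}{\d x}=H(x,Y,\omega,R),\qquad\partial_YH=-a+O(\eps),\qquad\partial_RH=O(1).
\end{equation}
For two distinct exceptional characteristics of the same frequency, $|Y-\tilde Y|/h$ would grow at a rate of at least $\Lambda-C\eps>0$. This is impossible, as it is bounded.
\end{proof}

\begin{proposition}\label{prop:periodic}
Let $\eps$ be small, let $\norm{S-S_0}_{C^1}\le\eps$, and let $m$ be a frequency distribution supported in $[1-\eps,1+\eps]$. There are $T>0$ and characteristics $\Theta(t,\omega)$, $|\omega-1|\le\eps$, for the mean field $\int I(\Theta(t,\omega))\,\d m(\omega)$, such that
\[
\Theta(t+T,\omega)=\Theta(t,\omega)+2\pi,\qquad|\Theta(t,\omega)-\Theta(t,1)|\le C_1|\omega-1| .
\]
Suppose that a solution with frequency marginal $m$ has an $\eps$-nucleus and that $\mu$-almost every label is captured. Then there is a function $\tau$ with $\dot\tau(t)\to1$ such that
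\begin{equation}\label{eq:convergence}
d\big(X(t,\ell),\Theta(\tau(t),\omega)\big)\to0\qquad\text{for $\mu$-almost every }\ell=(\theta,\omega).
\end{equation}
For a finite network, the convergence is exponential and one can take $\tau(t)=t+t_\infty$.
\end{proposition}

\begin{proof}
We compare two solutions with the same labels, at equal values of their clocks. Assume that the clocks have the same frequency, that both solutions satisfy Lemma~\ref{lem:capture}(a), and that a set $A'$ of labels is settled in both for $x\ge x_1$. For $|y|\le3C_1\eps$, formula~\eqref{eq:G} gives $\partial_yG=a+O(\eps)$ and $\partial_RG=O(\eps)$. Hence, for each label in $A'$,
\begin{equation}\label{eq:difference}
\frac{\d}{\d x}\big(h|y-\tilde y|\big)\le-(\Lambda-C\eps)\,h|y-\tilde y|+C\eps|R-\tilde R| .
\end{equation}
With $\xi=h\sup_{A'}|y-\tilde y|$, we have $|R-\tilde R|\le C\xi+C(1-\mu(A'))$. Integrate~\eqref{eq:difference}, take the supremum over $A'$, and use Gronwall's lemma. For small $\eps$, this gives
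\begin{equation}\label{eq:contraction}
\xi(x)\le e^{-\Lambda(x-x_1)/2}\xi(x_1)+C\big(1-\mu(A')\big).
\end{equation}

To construct $\Theta$, start all frequencies in $[1-\eps,1+\eps]$ at phase $0$ and use the clock of frequency~$1$. By~\eqref{eq:capture}, $|y(x,\omega)|\le C_1|\omega-1|$ for all $x\ge0$. Equation~\eqref{eq:G} is $2\pi$-periodic in $x$, so~\eqref{eq:contraction} applies to $y(x+2\pi,\cdot)$ and $y(x,\cdot)$, with $A'$ the set of all labels. Thus $y(x+2\pi k,\cdot)$ converges uniformly to a $2\pi$-periodic solution as $k\to\infty$. Its clock has positive speed, and returning to the time variable gives $\Theta$.

Now compare the given solution with $\Theta$, using the clock $\Theta(\cdot,\omega_*)$ for the latter. Define $\tau$ by $\Theta(\tau(t),\omega_*)=x(t)$, so that $\dot\tau=1+O(|R-\tilde R|)$. The sets $A_k$ of labels that are settled from time $k$ on increase to a set of full measure. Applying~\eqref{eq:contraction} with $A'=A_k$ and letting $k\to\infty$ gives~\eqref{eq:convergence} and $R-\tilde R\to0$. In a finite network, $\mu(A_k)=1$ for some $k$. Then $\xi$ and $\dot\tau-1$ decay exponentially.
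\end{proof}

Lemma~\ref{lem:exceptional} shows that almost every label is captured if the phases of each frequency have no atoms. In a finite network, moving one oscillator changes the mean field, so a further argument is needed.

\begin{lemma}\label{lem:null}
Let $\eps$ be small, and consider~\eqref{eq:winfree} with fixed frequencies satisfying $|\omega_i-1|\le\eps$. For almost every initial condition, the following holds. If the solution has an $\eps$-nucleus at some time, and one of its members is used as the clock, then all $N$ oscillators are captured.
\end{lemma}

\begin{proof}
Fix the index $i_0$ of the clock and a nonempty set $B$ of indices with $i_0\notin B$ and $|B|\le\eps N$. Let $Z$ be the set of points in the section $\{\theta_{i_0}=0\}$ whose forward solutions satisfy, at all times and modulo $2\pi$,
\[
|y_i|\le3C_1\eps\quad(i\notin B),\qquad r\le y_i\le2\pi-r\quad(i\in B).
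\]
This set is closed, and the bounds of Lemma~\ref{lem:capture}(a) hold along these solutions. Every solution that violates the claim passes through one of these finitely many sets. It therefore suffices to show that $Z$ is null in the section.

For two solutions starting in $Z$, put
\[
\xi=h\max_{i\notin B}|y_i-\tilde y_i|,\qquad\chi=h^{-1}\max_{i\in B}|Y_i-\tilde Y_i| .
\]
Then $|R-\tilde R|\le C(\xi+\eps\chi)$. By~\eqref{eq:difference} and~\eqref{eq:H}, for small $\eps$ and almost every $x$,
\[
\xi'\le-\tfrac\Lambda2\xi+C\eps^2\chi,\qquad\chi'\ge\tfrac\Lambda2\chi-C\xi .
\]
With $K=2C/\Lambda$ and $\eps$ small, it follows that $(\chi-K\xi)'\ge\frac\Lambda4(\chi-K\xi)$. Since $\chi$ is bounded, $\xi(0)=0$ forces $\chi(0)=0$. So the coordinates outside $B$ determine a point of $Z$, and $Z$ is null by Fubini's theorem.
\end{proof}

We now fix $\eps_*\in(0,1)$ such that all results of this subsection hold with $\eps=\eps_*$, and we put $\gamma_*=\min\{r/2,1\}$. Both numbers depend only on $I$ and $\kappa$.

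\subsection{Locking in the Mean-Field Limit}

\begin{definition}
Let $\mathcal G$ be the set of probability measures $\nu$ on $\S$ whose reference solution satisfies $W_1(\nu_t,\delta_\vartheta)<\eps_*^2/8$ for some $t\ge0$ and some $\vartheta\in\S$.
\end{definition}

\begin{lemma}\label{lem:generic}
If $\nu$ has no atoms, then $g\#\nu\in\mathcal G$ for almost every $g\in\Mob$.
\end{lemma}

\begin{proof}
We describe the solution by three marked characteristics. Fix a positively ordered triple $p$. For each positively ordered triple $x$, let $g_x\in\Mob$ be the map sending $p$ to $x$. Then $x\mapsto g_x$ is a diffeomorphism. Consider~\eqref{eq:general} with $n=3$ and
\[
v(y;x)=1+\kappa\mathcal R(x)S_0(y),\qquad\mathcal R(x)=\int I\,\d(g_x\#\nu).
\]
Given a solution $x(t)$, the flow $\Phi_t$ of $\dot y=v(y;x(t))$ lies in $\Mob$, and so $g_{x(t)}=\Phi_t\circ g_{x(0)}$. Thus $g_{x(t)}\#\nu$ is the phase law of the reference solution starting from $g_{x(0)}\#\nu$.

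We have $E=0$. If $\psi_s\in\Mob$ is the flow of $S_0$, then $g_{\psi_sx}=\psi_s\circ g_x$, and hence
\[
D(x)=\kappa\frac{\d}{\d s}\Big|_{s=0}\mathcal R(\psi_sx)=\kappa\int I'S_0\,\d(g_x\#\nu).
\]
Lemma~\ref{lem:average} gives~\eqref{eq:criterion}. By Theorem~\ref{thm:volume}, $\diam x(t)\to0$ for almost every $x(0)$. In that case $g_{x(t)}$ leaves every compact subset of $\Mob$.

Up to rotations on either side, $g_{x(t)}$ is a map $z\mapsto(z+\varrho)/(1+\varrho z)$ with $\varrho\to1$. It therefore sends the complement of an arc of length $o(1)$ into an arc of length $o(1)$. Because $\nu$ has no atoms, the mass of short arcs tends to zero uniformly. So $g_{x(t)}\#\nu$ approaches the set of Dirac measures.
\end{proof}

Random initial phases require information about the uniform measure itself. Here we use the planar reduction, as in~\cite{PM}.

\begin{lemma}\label{lem:uniform}
The uniform measure belongs to $\mathcal G$.
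\end{lemma}

\begin{proof}
Its reference solution is $P_{z(t)}$, where $z(0)=0$ and $z$ solves~\eqref{eq:riccati} with $q=q(z)=\kappa\int I\,\d P_z>0$. It suffices to show that $z(t)$ does not stay in a compact subset of the open disc.

For constant $q$, equation~\eqref{eq:riccati} preserves hyperbolic area. The divergence of the planar system with respect to this area is therefore the derivative of $q$ along $\frac12(1-z^2)$, which is $\kappa\int I'S_0\,\d P_z>0$. By Dulac's criterion, there is no periodic orbit in the disc.

Every equilibrium in the disc has the form $z=i\varrho$ with $0<\varrho<1$ and $q=2\varrho/(1+\varrho^2)$. Put $\Omega=1-q\varrho>0$, and let $q_1,q_2$ be the derivatives of $q$ in the real and imaginary directions. The Jacobian is
\[
\begin{pmatrix}\frac12(1+\varrho^2)q_1&-\Omega+\frac12(1+\varrho^2)q_2\\ \Omega&0\end{pmatrix}.
\]
Its trace equals the divergence, so it is positive.

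We claim that $q_2\le0$. By symmetry, $q(i\varrho)/\kappa$ is the average of $\frac12(f(\cos\theta)+f(-\cos\theta))$ over $[0,\pi/2]$, with weight proportional to
\[
(1-p^2\sin^2\theta)^{-1},\qquad p=2\varrho/(1+\varrho^2).
\]
The averaged function is nonincreasing in $\theta$, because $f$ is convex. The ratio of the weights for a larger and a smaller $p$ is increasing in $\theta$. By Chebyshev's integral inequality, $q(i\varrho)$ is nonincreasing in $\varrho$, as claimed.

The determinant is thus positive, and every equilibrium is a source. Since $0$ is not an equilibrium, the $\omega$-limit set of its orbit contains no equilibrium in the open disc. If the orbit stayed in a compact subset, the Poincar\'e--Bendixson theorem would produce a periodic orbit, a contradiction.
\end{proof}

\begin{theorem}\label{thm:meanfield}
Let $0<\kappa<\kd$. The set $\mathcal G$ is open for $W_1$ and contains the uniform measure. It is open and dense among probability densities in $L^1(\S)$ and in $C^k(\S)$, $0\le k\le\infty$. For each $\nu\in\mathcal G$ there is $\eta>0$ such that the following holds whenever
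\[
W_1(\bar\mu_0,\nu)\le\eta,\qquad s(\mu)\le\eta,\qquad\norm{S-S_0}_{C^1}\le\eta .
\]
\begin{enumerate}
\item[(a)] The solution has an $\eps_*$-nucleus at some time. All oscillators with $|\omega-1|\le\gamma_*$ are locked, and they carry mass at least $1-s(\mu)/\gamma_*$.
\item[(b)] Suppose also that $|\omega-1|\le\eps_*$ almost everywhere, and that the conditional law of the initial phase given $\omega$ has no atoms for almost every $\omega$. Then the solution converges to the periodic locked state in the sense of~\eqref{eq:convergence}.
\end{enumerate}
\end{theorem}

\begin{proof}
Openness follows from Lemma~\ref{lem:dobrushin}, and the uniform measure is covered by Lemma~\ref{lem:uniform}. Density follows from Lemma~\ref{lem:generic}, since $g\#\nu\to\nu$ in each of the listed topologies as $g$ tends to the identity.

For $\nu\in\mathcal G$ and small $\eta$, Lemma~\ref{lem:dobrushin} gives $t_0$ and $\vartheta$ with $W_1(\bar\mu_{t_0},\delta_\vartheta)<\eps_*^2/4$. The phases at distance greater than $\eps_*/2$ from $\vartheta$ then have mass less than $\eps_*/2$. If $\eta\le\eps_*^2/2$, the labels with $|\omega-1|>\eps_*$ have mass at most $\eps_*/2$. So there is an $\eps_*$-nucleus at time $t_0$. Part (a) follows from Lemma~\ref{lem:capture}(c) and Markov's inequality.

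Under the assumptions of (b), the exceptional labels form a null set by Lemma~\ref{lem:exceptional} and Fubini's theorem. Proposition~\ref{prop:periodic} completes the proof.
\end{proof}

\subsection{Locking in Finite Networks}\label{sec:finite}

Theorem~\ref{thm:meanfield}(a) applies to empirical measures, so it yields partial locking directly.

\begin{corollary}\label{cor:partial}
Let $0<\kappa<\kd$ and $\nu\in\mathcal G$, and let $\eta$ be as in Theorem~\ref{thm:meanfield}. Suppose that
\[
\norm{S-S_0}_{C^1}\le\eta,\qquad\frac1N\sum_{i=1}^N\min\{|\omega_i-1|,1\}\le\eta,
\]
and draw the initial phases independently from $\nu$. With probability at least $1-2e^{-\eta^2N/(2\pi^2)}$, the solution of~\eqref{eq:winfree} has an $\eps_*$-nucleus at some time, and all oscillators with $|\omega_i-1|\le\gamma_*$ are locked.
\end{corollary}

\begin{proof}
The distance $W_1(\bar\mu_0,\nu)$ is at most $2\pi$ times the supremum distance between the distribution functions on $[0,2\pi)$. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart}, the latter exceeds $u$ with probability at most $2e^{-2Nu^2}$. Take $u=\eta/(2\pi)$.
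\end{proof}

We can now state the main result for finite networks.

\begin{theorem}\label{thm:finite}
Let $0<\kappa<\kd$. There are $\gamma_0,\alpha,c,C>0$, independent of $N$, such that the following holds whenever
\[
N\ge2,\qquad\norm{S-S_0}_{C^3}\le\gamma_0,\qquad\gamma:=\max_i|\omega_i-1|\le\gamma_0 .
\]
The system~\eqref{eq:winfree} has a locked solution $\Theta$ with $\Theta_i(t+T)=\Theta_i(t)+2\pi$ for some $T>0$ and $|\Theta_i-\Theta_j|\le C\gamma$. Let $p$ be the normalized Lebesgue measure of the initial phases whose solution does not converge exponentially on $\S^N$ to a time shift of $\Theta$. Then
\[
p\le\min\{Ce^{-cN},\,C_N\gamma^\alpha\}.
\]
In particular, $p\to0$ as $\gamma\to0$, uniformly in $N$, in $S$ and in the choice of frequencies.
\end{theorem}

\begin{proof}
Let $\gamma_0$ be smaller than $\eps_*$, than the number $\eps_0$ of Theorem~\ref{thm:identical}, and than the number $\eta$ associated with the uniform measure. Proposition~\ref{prop:periodic} provides $\Theta$. By that proposition and Lemma~\ref{lem:null}, almost every initial condition that develops an $\eps_*$-nucleus has the stated convergence. Corollary~\ref{cor:partial} therefore gives $p\le Ce^{-cN}$.

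For the second bound, let $\tilde\theta$ be the solution with the same $S$ and the same initial phases, but with all frequencies equal to $1$. Gronwall's lemma gives $\max_i|\theta_i(t)-\tilde\theta_i(t)|\le\gamma e^{C_3t}$. We may assume $\sqrt\gamma\le\eps_*/4$, since the bound is otherwise trivial after enlarging $C_N$.

For $\gamma>0$, take $t=\log(1/\gamma)/(2C_3)$. If $\diam\tilde\theta(t)<\eps_*/2$, then all $N$ oscillators of $\theta$ form an $\eps_*$-nucleus at time $t$. By Theorem~\ref{thm:identical}, this fails on a set of measure at most
\[
C_N\big(e^{-t}+(1+t)^{N-1}e^{-\lambda t}\big).
\]
This is at most $C_N\gamma^\alpha$ for $\alpha=\min\{1,\lambda/2\}/(2C_3)$ and a larger $C_N$. For $\gamma=0$, let $t\to\infty$.

The last assertion follows by using the first bound for large $N$ and the second for the finitely many remaining values.
\end{proof}

\begin{remark}
The upper limit $\kd$ cannot be raised. If $\kappa>\kd$ and $S=S_0$, then $F$ is negative on an interval, which a sufficiently tight cluster of identical oscillators cannot cross in the forward direction. By Theorem~\ref{thm:identical}, almost every solution with identical frequencies then stops rotating.
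\end{remark}

\subsection{Almost Every Initial Condition at Weak Coupling}

If the constants may depend on $N$ and the coupling is weak, the exceptional set has measure zero for nonidentical oscillators as well. The proof combines averaging with the volume argument that Ha and Ryoo~\cite{HaRyoo} use near incoherence.

\begin{theorem}\label{thm:weak}
For every $N\ge2$ there is $\eta>0$, depending only on $N$ and $I$, with the following property. If $0<\kappa\le\eta$, $\max_i|\omega_i-1|\le\eta\kappa$ and $\norm{S-S_0}_{C^1}\le\eta$, then almost every solution of~\eqref{eq:winfree} is locked.
\end{theorem}

\begin{proof}
In this proof, constants depend only on $N$ and $I$. The variables $\phi_i=\theta_i-t$ solve a $2\pi$-periodic system. Its period map is a diffeomorphism of the form
\[
P=\mathrm{id}+\kappa\,(I_1\nabla U+w),\qquad U(\phi)=\frac1{2N}\Big|\sum_je^{i\phi_j}\Big|^2,\qquad\norm w_{C^1}=O(\eta),
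\]
where $I_1=\int_\S I\cos>0$. Indeed,
\[
\int_0^{2\pi}S_0(t+\phi_i)I(t+\phi_j)\,\d t=I_1\sin(\phi_j-\phi_i).
\]
The critical set of $U$ consists of $\{U=0\}$ and of circles $\Sigma_B$, indexed by the sets $B$ with $|B|<N/2$. On $\Sigma_B$, the oscillators in $B$ are antipodal to all others, so $\Sigma_\emptyset$ is the diagonal. Fix small neighborhoods $W$ of these finitely many pieces, with disjoint closures.

We first show that, for small $\eta$, every orbit eventually stays in one such $W$. We have
\[
U\circ P-U=\kappa\big(I_1|\nabla U|^2+O(\eta)\big),
\]
and the steps have length $O(\kappa)$. Choose smaller neighborhoods $W'$ with $\overline{W'}\subset W$. Crossing a shell $W\setminus W'$ raises $U$ by at least some $\Delta>0$ that does not depend on $\eta$. Choose still smaller neighborhoods $W''$ on which $U$ is within $\Delta/4$ of the corresponding critical value. For small $\eta$, every step that starts outside the sets $W''$ raises $U$ by at least a fixed multiple of $\kappa$. Each orbit therefore visits these sets infinitely often.

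Between two consecutive visits, $U$ can decrease only in the first step, and then by $O(\kappa\eta)$. If the orbit stays in $W$ in the meantime, it returns to the same piece. Otherwise it arrives at a piece with a strictly larger critical value. The second alternative occurs only finitely often, which proves the assertion.

Since the Laplacian of $U$ is $1-2U$, we have $\det DP\ge1+\kappa I_1/2$ near $\{U=0\}$. The set of points that stay there forever is mapped into itself with expanding volume, so it is null.

For $B\neq\emptyset$, the Hessian $\mathcal H$ of $U$ is constant along $\Sigma_B$. It has a positive eigenvalue, because rotating the oscillators in $B$ together increases $U$ to second order. Its positive eigenspace $V$ is orthogonal to $(1,\dots,1)$. Lift $W$ to a convex tube in $\R^N$. If $W$ and $\eta$ are small, then $(DP-\mathrm{id})/\kappa$ is close to $I_1\mathcal H$ on this tube. So $P$ preserves the cone of differences whose $V$-component dominates, and it expands that component by a fixed factor greater than one. As the $V$-component is bounded in the tube, two points that stay there forever cannot differ by a nonzero element of $V$. These points thus form a null set.

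Preimages of null sets under $P$ are null. Almost every orbit therefore ends up in a small neighborhood of the diagonal, where the lifted phase differences stay bounded. Finally, $\dot\theta_i\ge\frac12$ for small $\eta$.
\end{proof}

\section{Dynamics of Example Networks}\label{sec:examples}

\subsection{The Ariaratnam--Strogatz Model}

For $I=1+\cos$ we have $f(u)=1+u$ and $\kd=4/(3\sqrt3)$. Fix any $\kappa<\kd$, and let the frequencies lie in $[1-\gamma,1+\gamma]$ with $\gamma\le\gamma_0(\kappa)$. By Theorem~\ref{thm:finite}, uniformly random initial phases lead to the locked periodic orbit, except with probability $O(e^{-cN})$. By Theorem~\ref{thm:meanfield}(b), the mean-field solution that starts from uniform phases at each frequency converges to the locked state. This confirms the locking region of~\cite{AS}, for disordered initial phases, in a neighborhood of each point of its edge $\gamma=0$, $0<\kappa<\kd$.

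\subsection{Narrow Pulses and Gaussian Frequencies}

Positive multiples of $(1+\cos\theta)^n$, as used in~\cite{PM}, satisfy our assumptions for every integer $n\ge1$. So do the pulses $e^{\beta\cos\theta}$ with $\beta>0$.

Let $S=S_0$ and $\kappa<\kd$. Take Gaussian frequencies with mean $1$ and standard deviation $\sigma$, and uniform initial phases. Then $s(\mu)\le\sigma$. For small $\sigma$, Theorem~\ref{thm:meanfield}(a) shows that a fraction of at least $1-2e^{-\gamma_*^2/(2\sigma^2)}$ of the population is locked. Oscillators with $|\omega-1|>\gamma_*+2\kappa\norm I$ drift relative to this group, so the locking is indeed partial.

\subsection{Coupling through Phase Differences}

Theorem~\ref{thm:volume} is not specific to the Winfree model. For
\[
\dot\theta_i=\omega+\frac1N\sum_{j=1}^N\Gamma(\theta_j-\theta_i),\qquad\Gamma\in C^3(\S),
\]
we have $D=\Gamma'(0)$ and $E\le\frac12\norm{\Gamma'''+\Gamma'}_{L^1}$. Almost every solution therefore synchronizes, for every $N$, if
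\[
\Gamma'(0)>\tfrac12\norm{\Gamma'''+\Gamma'}_{L^1}.
\]
For $\Gamma(\theta)=\sin(\theta+\beta_1)+\varrho\sin(2\theta+\beta_2)$, this reads $\cos\beta_1+2\varrho\cos\beta_2>12|\varrho|$. Polyanskiy, Rigollet and Yao~\cite{PRY} obtained a criterion in terms of a third derivative for odd coupling functions, using the gradient structure. The criterion above also covers phase lags.

\section{Discussion and Outlook}\label{sec:discussion}

We have shown that a narrowly distributed Winfree population locks from generic initial phases at every coupling strength below the death threshold. The proof has the two stages of Winfree's description. Volume expansion produces a nucleus. Two characteristics then confine it, and it entrains every oscillator in a fixed frequency band.

Several questions remain. First, for nonidentical oscillators at intermediate coupling we bound the measure of the exceptional set, but we do not show that it is zero. The density $\rho$ is singular where two phases meet, and oscillators of different frequencies can overtake each other. Second, $\gamma_0$ comes from a qualitative argument, and we do not reach the numerically observed boundary of the locking region. Third, the admissible spread in Theorem~\ref{thm:meanfield} depends on the initial phase law. It would be interesting to know whether a single frequency distribution can serve for an open and dense set of initial densities. Finally, Theorem~\ref{thm:volume} allows any dependence of the common field on the configuration that is regular enough, so it can also be applied to networks with higher-order interactions such as those in~\cite{BBK}.

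\end{document}
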